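\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Op}{\mathrm{Op}^w_h}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Optimal $L^p$-bounds for eigenfunctions of smooth non-self-adjoint operators with double characteristics}
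\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study low-lying eigenfunctions of non-self-adjoint semiclassical operators on $\R^n$ with $C^\infty$ symbols and a doubly characteristic point. We determine exactly which quadratic approximations $q$ force the harmonic oscillator bounds $\norm{u}_{L^p}\le Ch^{\frac n{2p}-\frac n4}$, $1\le p\le\infty$. The condition is that $q$ be elliptic along the part of its singular space that is not exponentially contracted by the Hamilton flow of $\im q$. This removes the analyticity assumption from a theorem of F.~White and weakens its ellipticity assumption to a necessary and sufficient one. For every $q$ with $\re q\ge0$, we also find the optimal power of $h$ in the range $1\le p\le2$.
\end{abstract}

\tableofcontents

\section{Introduction and Statement of Results}

The starting point of this paper is the work of Krupchyk and Uhlmann \cite{KU} and of White \cite{White} on the $L^p$-norms of low-lying eigenfunctions of operators
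\begin{align}
P=\Op(p_0+hp_1)\ \textrm{ on }\R^n,\quad n\ge1,\quad 0<h\le1.
\end{align}
Here $\Op$ is the semiclassical Weyl quantization, and $p_0,p_1\in S(m)$ for an order function $m\ge1$ with $m\in S(m)$. Thus all derivatives of $p_0$ and $p_1$ are $\cO(m)$, uniformly in $h$; see \cite{Zworski}. We call $P$ \emph{admissible} if $p_0$ is independent of $h$ and
\begin{enumerate}
\item $\re p_0\ge0$, with equality only at $0\in\R^{2n}$,
\item $p_0(0)=0$ and $\nabla p_0(0)=0$,
\item $\re p_0(X)\ge m(X)/C$ for $|X|\ge C$, for some $C>0$.
\end{enumerate}
A \emph{ground state} of $P$ is a family $u=u(h)$ with $Pu=0$ and $\norm u_{L^2}=1$, defined for $h$ in a subset of $(0,1]$ that accumulates at $0$. Eigenfunctions with eigenvalues $z=\cO(h)$ are included, because $z/h$ can be absorbed into $p_1$. All estimates below are for sufficiently small $h$.

The question is how the size of $u$ depends on the quadratic approximation $q(X)=\frac12p_0''(0)X\cdot X$. The benchmark is the bound
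\begin{align}\label{bound}
\norm u_{L^p(\R^n)}\le\cO(1)h^{\frac n{2p}-\frac n4},
\end{align}
which is attained by the harmonic oscillator. It was proved in \cite{KU} for $2\le p\le\infty$, together with weighted bounds for all derivatives of $u$, when $\re q$ is positive definite and the symbols grow at most quadratically.

To describe what is known when $\re q$ is degenerate, let $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$, and write $H_a=(\partial_\xi a,-\partial_xa)$ for the Hamilton field of $a$. The Hamilton matrix $F$ of $q$ is defined by $q(X,Y)=\sigma(X,FY)$, and we put
\begin{align}
H=H_{\im q}=2\im F.
\end{align}
The \emph{singular space} of Hitrik and Pravda-Starov \cite{HPS1},
\begin{align}
S=\bigcap_{j=0}^{2n-1}\ker\left[(\re F)(\im F)^j\right]\cap\R^{2n},
\end{align}
is the largest $H$-invariant subspace of $\R^{2n}$ on which $\re q$ vanishes. One says that $q$ is \emph{elliptic along} a subspace if $0$ is its only zero there. Ellipticity along $S$ is the usual hypothesis in the study of the low-lying spectrum \cite{HPS2}; see also the recent resolvent estimates of \cite{Malkov}, where $S=\{0\}$. The main theorem of \cite{White} asserts (\ref{bound}) for $1\le p\le\infty$ when $q$ is elliptic along $S$ and $p_0,p_1$ have holomorphic extensions of size $\cO(m)$ to a tubular neighborhood of $\R^{2n}$. To our knowledge this is the best previous result for degenerate $\re q$.

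We shall see that neither assumption is needed. Decompose
\begin{align}
S=S_s\oplus S_c\oplus S_u,\qquad S_+:=S_c\oplus S_u,
\end{align}
where $S_s,S_c,S_u$ are the spectral subspaces of $H|_S$ for the eigenvalues with negative, zero, and positive real part. On $S$ we have $q(X,Y)=\frac i2\sigma(X,HY)$. Since $e^{tH}$ preserves $\sigma$, letting $t\to\pm\infty$ gives
\begin{align}\label{orth}
S_u\perp S_+\ \textrm{ and }\ S_s\perp S_s\oplus S_c,\quad\textrm{for both $\sigma$ and $q$}.
\end{align}
Hence $q$ is elliptic along $S_+$ precisely when $S_u=\{0\}$ and $\im q|_{S_c}$ is definite. We count the case $S_c=\{0\}$ as definite.

\begin{theorem}\label{thm1}
Let $P$ be admissible and suppose that $q$ is elliptic along $S_+$. If $u$ is a ground state of $P$, then every Schwartz seminorm of $h^{n/4}u(h^{1/2}\,\cdot\,)$ is $\cO(1)$ as $h\to0^+$. Moreover, there is $C>0$ such that
\begin{align}
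C^{-1}h^{\frac n{2p}-\frac n4}\le\norm u_{L^p(\R^n)}\le Ch^{\frac n{2p}-\frac n4},\qquad1\le p\le\infty.
\end{align}
\end{theorem}

Our second result makes no ellipticity assumption on $q$. Define $d(q)=\dim S_u+d_c$, where
\begin{align}\label{defd}
d_c=\begin{cases}
0&\textrm{if $\im q|_{S_c}$ is definite},\\
\dim S_c&\textrm{if $q|_{S_c}=0$},\\
\dim S_c-\frac12&\textrm{if $q|_{S_c}$ has rank one and $\sigma|_{S_c}$ is degenerate},\\
\dim S_c-1&\textrm{in all other cases}.
\end{cases}
\end{align}
A line $S_c$ is isotropic and so has $q|_{S_c}=0$. Thus $d(q)=0$ if $q$ is elliptic along $S_+$, and $d(q)\ge1$ otherwise.

\begin{theorem}\label{thm2}
Let $q$ be any complex quadratic form on $\R^{2n}$ with $\re q\ge0$, and set
\begin{align}
\vartheta(p)=\frac{\max(n-d(q),0)}2\left(\frac1p-\frac12\right),\qquad1\le p\le2.
\end{align}
\begin{enumerate}
\item[\rm(a)] If $P$ is admissible with quadratic approximation $q$, then every ground state satisfies $\norm u_{L^p}\le C_\epsilon h^{\vartheta(p)-\epsilon}$ for all $\epsilon>0$ and $1\le p\le2$.
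\item[\rm(b)] There is an admissible $P$, with $m=\jb X^2$, $p_1\in S(1)$, and $p_0-q$ vanishing to infinite order at $0$, which has a ground state, defined along a sequence $h\to0$, such that $\norm u_{L^p}=h^{\vartheta(p)+o(1)}$ for all $1\le p\le2$.
\end{enumerate}
\end{theorem}

Together, the two theorems give the following characterization.

\begin{corollary}\label{cor}
For a quadratic form $q$ with $\re q\ge0$, the following are equivalent:
\begin{enumerate}
\item $q$ is elliptic along $S_+$;
\item for every $p\in[1,\infty]$, the bound {\rm(\ref{bound})} holds for all ground states of all admissible operators with quadratic approximation $q$;
\item the same is true for one exponent $p\in[1,2)$.
\end{enumerate}
\end{corollary}

\begin{example}
Ellipticity along $S_+$, unlike ellipticity along $S$, distinguishes an operator from its adjoint. On $\R$, let
\begin{align}
P=-h^2\partial_x^2+hx\partial_x+x^4+x^6-3hx^2.
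\end{align}
Both $P$ and $P^*$ are admissible with $m=\jb\xi^2+\jb x^6$. Their quadratic approximations $\xi^2\pm ix\xi$ vanish identically on $S=\{\xi=0\}$. For $P^*$ we have $S_+=\{0\}$, so Theorem \ref{thm1} applies, and indeed $P^*$ annihilates $e^{-(2x^2+x^4)/4h}$. For $P$ we have $S_+=S$, and $P$ annihilates $e^{-x^4/4h}$. After normalization, this function violates (\ref{bound}) for every $p<2$.
\end{example}

\begin{example}
Let $n=3$ and $q=\xi_1^2+i\xi_2^2+x_3^2+\xi_3^2$. Then $S=S_c=\{\xi_1=x_3=\xi_3=0\}$ and $d(q)=5/2$. The optimal power in the $L^1$-bound is therefore $h^{1/8}$, so the half-integer in (\ref{defd}) is visible.
\end{example}

\begin{remark}
Theorem \ref{thm1} contains the main theorem of \cite{White}, and it goes beyond that theorem even for analytic symbols when $S_s\ne\{0\}$. We do not determine the optimal exponent when $p>2$ and $d(q)>0$. In that range (\ref{bound}) can hold without ellipticity along $S_+$; see Remark \ref{largep}. The symbols constructed for Theorem \ref{thm2}(b) are smooth but not analytic.
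\end{remark}

Let us outline the proofs. As in \cite{White}, we work with an FBI transform of $u$, but we use no complex deformation. The modulus of the transform satisfies a real transport inequality. This bounds its value at $X$ by its values near the backward trajectory of $H_{\im p_0}$ through $X$, with a gain measured by the integral of $\re p_0$ along the trajectory. Related phase space estimates appear in Koch and Tataru \cite{KT} and, for quadratic symbols, in \cite{PRW,Trapasso}. Along $S_s$ there is no gain of this kind, but backward trajectories move away from $0$, and a large polynomial weight exploits this as in radial point estimates \cite[Appendix E]{DZ}. For Theorem \ref{thm2}(a) we iterate up to times of order $\log(1/h)$ and count the boxes of size $h^{1/2}$ that survive, in the spirit of Sjöstrand \cite{Sj90}.

For Theorem \ref{thm2}(b) we superpose Gaussian beams along undamped trajectories. Quasimodes for non-self-adjoint operators were built from propagated wave packets by Arnaiz \cite{Arnaiz}, and the idea of localizing through a sign change of a lower order term appears in Dencker \cite{Dencker}. Our task is to make sufficiently many beams solve one and the same equation.

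Section 2 contains the transport inequality. Theorems \ref{thm1} and \ref{thm2}(a) are proved in Section 3. In Section 4 we construct the quasimodes, and in Section 5 we turn them into exact ground states of a single operator.

\section{Pointwise Bounds on the FBI Transform Side}

We write $B_r$ for the open ball of radius $r$ about $0\in\R^{2n}$, and $\norm\cdot$ for the $L^2$-norm. Let
\begin{align}
\cD_hv(x)=h^{-n/4}v(h^{-1/2}x),\qquad\tau_X=\exp\big(i\,\Op(\sigma(X,\cdot))/h\big),\qquad\psi_0=\pi^{-n/4}e^{-|x|^2/2}.
\end{align}
Then $\tau_X^{-1}\Op(a)\tau_X=\Op(a(X+\cdot))$ and $\tau_X\tau_Y=e^{i\sigma(X,Y)/2h}\tau_{X+Y}$. We use the FBI transform and its inversion formula in the form
\begin{align}\label{inversion}
\cT u(X)=\jb{u,\tau_X\cD_h\psi_0},\qquad u=(2\pi h)^{-n}\int\cT u(X)\,\tau_X\cD_h\psi_0\,dX.
\end{align}
Note that $|\cT u|\le\norm u$. A family $u$ with $\norm u=\cO(h^{-N})$ for some $N$ is \emph{microlocalized} in a compact set $K$ if $u=\Op(\chi)u+\cO_{\cS}(h^\infty)$ whenever $\chi\in C_0^\infty$ equals $1$ near $K$.

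The rank one operator $v\mapsto\jb{v,u}f$ has the Weyl symbol
\begin{align*}
\mathcal W(f,u)(x,\xi)=\int e^{-iy\cdot\xi/h}f(x+y/2)\overline{u(x-y/2)}\,dy.
\end{align*}
Differentiation and the Cauchy--Schwarz inequality give
\begin{align}\label{wigner}
\norm{\mathcal W(f,u)}_{C^k}\le C_kh^{-k}\norm f_{(k)}\norm u_{(k)},\qquad\norm u_{(k)}:=\sum_{|\alpha|+|\beta|\le k}\norm{x^\alpha(hD)^\beta u}.
\end{align}

Let $u$ be a ground state of an admissible operator. An elliptic parametrix shows that $u$ is microlocalized in $\{0\}$; this is \cite[Proposition 2.1]{White}, which assumes neither analyticity nor anything about $q$. Choose $\chi\in C_0^\infty(\R^{2n};[0,1])$ equal to $1$ near $0$. Then
\begin{align*}
f=\Op(\chi p_0+1-\chi+h\chi p_1)u=\cO_{\cS}(h^\infty).
\end{align*}
So $u$ is also a ground state for the symbols $\chi p_0+1-\chi$ and $\chi p_1-h^{-1}\mathcal W(f,u)$. \emph{In Sections 2 and 3 we may therefore assume that $m=1$ and that $p_0=1$ outside a compact set.}

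Write $p_0=b+ic$ with $b,c$ real, let $\phi_t=\exp(tH_c)$, and define
\begin{align}
D_T(X)=\int_0^Tb(\phi_{-t}X)\,dt,\qquad\mathcal E(X)=1+\frac{|p_0(X)|}{h^{1/2}|\nabla p_0(X)|+h}.
\end{align}
For $T>0$, the function $D_T$ has a positive lower bound outside every neighborhood of $0$. Its quadratic part at $0$ is $\int_0^T\re q(e^{-tH}X)\,dt$, which vanishes exactly on $S$. Since $b\ge0$ has bounded second derivatives, $|\nabla b|\le Cb^{1/2}$, and $b^{1/2}$ is Lipschitz.

\begin{proposition}\label{transport}
Fix $T>0$. There are positive measures $\nu_X$ on $\R^{2n}$, depending on $h$, such that for all $X\in\R^{2n}$ and $N\ge0$,
\begin{align}\label{nu}
|\cT u(X)|\le\int|\cT u|\,d\nu_X,\qquad\int\jb{h^{-1/2}(Y-\phi_{-T}X)}^N\,d\nu_X(Y)\le C_N\Big(1+\frac{D_T(X)}h\Big)^{-N}.
\end{align}
Furthermore,
\begin{align}\label{elliptic}
\mathcal E(X)|\cT u(X)|\le C_N\sup_Y\,\jb{h^{-1/2}(Y-X)}^{-N}|\cT u(Y)|.
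\end{align}
The constants are independent of $X$ and $h$.
\end{proposition}

\begin{proof}
The function $v=\cD_h^{-1}u$ solves $\mathrm{Op}^w_1(a+a_1)v=0$, where $a=h^{-1}p_0(h^{1/2}\,\cdot\,)$ and $a_1=p_1(h^{1/2}\,\cdot\,)$. The derivatives of $a$ of order at least two are uniformly bounded, $a_1$ is bounded in $S(1)$, and $\re a\ge0$. We use only these properties. For the rest of the proof we thus take $h=1$, and $b,c,\phi_t,D_T$ refer to $a$.

For $X=(x,\xi)$ let $\psi_X(y)=e^{i\xi\cdot(y-x)}\psi_0(y-x)$, and put
\begin{align*}
f(X)=\jb{v,\psi_X},\qquad g(X)=\jb{v,(y-x)\psi_X}\in\C^n.
\end{align*}
Then $|f|=|\cT v|$. The symbols $r_X(Y)=a(X+Y)-a(X)-\nabla a(X)\cdot Y+a_1(X+Y)$ are bounded in $S(\jb Y^2)$, so the functions $\mathrm{Op}^w_1(\overline{r_X})\psi_0$ are bounded in $\cS$. Pair the equation with $\psi_X$ and use $(D_y-\xi)\psi_X=i(y-x)\psi_X$. This gives
\begin{align}\label{paired}
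af+(\partial_xa-i\partial_\xi a)\cdot g+R=0,\qquad|g|+|R|\le k*|f|.
\end{align}
Here $k\ge0$ is a fixed rapidly decreasing function, and the inequality follows by inserting (\ref{inversion}) for $v$ in $g$ and $R$. This proves (\ref{elliptic}).

Next, $\partial_\xi f=-ig$ and $\partial_xf=i\xi f+g$, so that $2g\overline f=(\partial_x+i\partial_\xi)|f|^2$. Multiplying (\ref{paired}) by $\overline f$ and taking real parts, we find
\begin{align*}
b|f|^2+\tfrac12V|f|^2=-\re(R\overline f),\qquad V:=H_c+\nabla b.
\end{align*}
Consequently
\begin{align}
(V+b)|f|\le k*|f|
\end{align}
almost everywhere along each integral curve of the Lipschitz field $V$. We integrate backward over a time $T$ and iterate. The remainder after $j$ iterations is at most $(T\norm k_{L^1})^j/j!$, and we obtain
\begin{align}\label{dyson}
|f(X)|\le\sum_{j=0}^\infty\int_{0<s_1<\dots<s_j<T}\int k(W_1)\cdots k(W_j)\,e^{-I}|f(Z(T))|\,dW\,ds.
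\end{align}
Here $Z(s)$ starts at $X$, follows $-V$, and jumps by $-W_l$ at time $s_l$, while $I=\int_0^Tb(Z(s))\,ds$. The right side of (\ref{dyson}) defines $\nu_X$.

Let $J=\sum|W_l|$. Gronwall's inequality and $|\nabla b|\le Cb^{1/2}$ give $|Z(s)-\phi_{-s}X|\le C(J+I^{1/2})$ for $0\le s\le T$. As $b^{1/2}$ is Lipschitz, it follows that also $D_T(X)^{1/2}\le C(J+I^{1/2})$. Hence
\begin{align*}
e^{-I}\jb{Z(T)-\phi_{-T}X}^N(1+D_T(X))^N\le C_N(1+J)^{3N}\le C_N\prod_l(1+|W_l|)^{3N}.
\end{align*}
Integrating and summing the exponential series gives (\ref{nu}).
\end{proof}

\section{Localization of the Ground States}

\begin{proof}[Proof of Theorem \ref{thm1}]
By the hypothesis and (\ref{orth}), the zeros of $q$ in $S$ form exactly $S_s$. Fix $T$ so that $|e^{-TH}X|\ge4|X|$ on $S_s$. Compactness of the unit sphere and Taylor's formula provide $\gamma,\delta>0$ such that each $X\in B_\delta$ satisfies at least one of
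\begin{align}\label{three}
D_T(X)\ge\gamma|X|^2,\qquad|p_0(X)|\ge\gamma|X|^2,\qquad|\phi_{-T}X|\ge3|X|.
\end{align}
Let $N\ge1$ be so large that $C_0(2/3)^N\le1/2$, with $C_0$ as in (\ref{nu}). For $R\ge1+2\delta h^{-1/2}$ set
\begin{align*}
r(X)=h^{-1/2}|X|,\qquad\omega=\min(1+r,R)^N,\qquad A=\sup\omega|\cT u|<\infty.
\end{align*}
Since $\phi_{-T}$ is bi-Lipschitz and fixes $0$, we have $\omega(X)\le C_N\jb{h^{-1/2}(Y-\phi_{-T}X)}^N\omega(Y)$, uniformly in $R$. The same holds with $X$ in place of $\phi_{-T}X$.

If $|X|\ge\delta$, then (\ref{nu}) gives $\omega(X)|\cT u(X)|\le C_NhA$. Suppose now that $|X|<\delta$ and $r=r(X)\ge1$. In the first two cases of (\ref{three}), the estimates (\ref{nu}) and (\ref{elliptic}), respectively, give $\omega(X)|\cT u(X)|\le C_Nr^{-1}A$. In the third case, the points $Y$ with $|Y-\phi_{-T}X|\le|X|$ satisfy
\begin{align*}
\omega(Y)\ge(1+2r)^N\ge(3/2)^N\omega(X),
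\end{align*}
and the remaining points have $\nu_X$-measure at most $C_Nr^{-N}$. As $|\cT u|\le1$, this yields $\omega(X)|\cT u(X)|\le A/2+C_N$.

On a region where $r$ is bounded, $\omega|\cT u|$ is trivially bounded. Thus $A\le A/2+C_N$ for small $h$. Letting $R\to\infty$, we get
\begin{align}
|\cT u(X)|\le C_N\jb{h^{-1/2}X}^{-N}.
\end{align}
By (\ref{inversion}), the Schwartz seminorms of $\cD_h^{-1}u$ are bounded. The upper $L^p$-bounds follow by scaling, and the lower ones from $1\le\norm u_{L^p}\norm u_{L^{p'}}$.
\end{proof}

\begin{remark}\label{largep}
Suppose only that $S\cap\{x=0\}=\{0\}$, as for $q=|\xi|^2$. Then $\partial_\xi^2D_1(0)>0$, so $D_1(x,\xi)\ge\gamma|\xi-\xi(x)|^2$ near $0$, where $\xi(x)$ is the local minimizer in $\xi$. Now (\ref{nu}) and (\ref{inversion}) give $\norm u_{L^\infty}\le Ch^{-n/4}$, and hence (\ref{bound}) for $2\le p\le\infty$. This is why the last condition in Corollary \ref{cor} requires $p<2$.
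\end{remark}

For general $q$, a difficulty is that $S$ need not be a spectral subspace of $H$. We remedy this with a standard stabilization argument from linear control theory; see \cite{Sontag}.

\begin{proposition}\label{inject}
Let $B=(\re q)''$. There is a real matrix $L$ such that $\widetilde H=H+LB$ agrees with $H$ on $S$ and has center subspace $S_c$ and unstable subspace $S_u$.
\end{proposition}

\begin{proof}
The maps $H$ and $B$ descend to $\R^{2n}/S$. On this quotient, for large $\gamma$, the matrix
\begin{align*}
G=\int_0^\infty e^{-2\gamma t}e^{-tH^T}B^TBe^{-tH}\,dt
\end{align*}
is positive definite by the definition of $S$, and $(H+\gamma)^TG+G(H+\gamma)=B^TB$. Thus $\widetilde H=H-\frac12G^{-1}B^TB$ satisfies $\widetilde H^TG+G\widetilde H=-2\gamma G$, so its eigenvalues have negative real part. Take for $L$ any lift of $-\frac12G^{-1}B^T$.
\end{proof}

Theorem \ref{thm2}(a) follows from H\"older's inequality and the next result. From now on $d=d(q)$ and $d_*=\min(d,n)$.

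\begin{proposition}\label{support}
Let $u$ be a ground state of an admissible operator. For every $\epsilon>0$ there are sets $\Omega=\Omega(h)\subset\R^n$ of measure $\cO(h^{(n-d_*)/2-\epsilon})$ such that $\norm u_{L^p(\R^n\setminus\Omega)}=\cO(h^\infty)$ for $1\le p\le\infty$.
\end{proposition}

\begin{proof}
Let $\epsilon>0$ be small and $\mu=h^{1/2-\epsilon}$. We allow losses $h^{-C\epsilon}$ with $C$ depending only on $n$.

\emph{Step 1: backward chains.} Define compact sets by
\begin{align*}
\cA_0=\{D_1\le\mu^2,\ |p_0|\le\mu|\nabla p_0|+\mu^2\},\qquad\cA_{j+1}=\{X\in\cA_0:\dist(\phi_{-1}X,\cA_j)\le\mu\}.
\end{align*}
They shrink to $\{0\}$ as $h\to0$. Taylor's formula gives $\mathcal E(X)\le C\jb{h^{-1/2}(X-Y)}^3\mathcal E(Y)$, so (\ref{elliptic}) implies by induction that $\mathcal E^N|\cT u|\le C_N$. Together with (\ref{nu}), this shows that $\cT u=\cO(h^\infty)$ off $\cA_0$. If $s_j$ is the supremum of $|\cT u|$ off $\cA_j$, then (\ref{nu}) gives $s_{j+1}\le C_0s_j+\cO(h^\infty)$, uniformly in $j$. Therefore, for any fixed $M$,
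\begin{align}\label{offA}
\cT u=\cO(h^\infty)\ \textrm{ off }\cA_{2J},\qquad J=\lceil M\log(1/h)\rceil.
\end{align}

Let $\widetilde\phi_t$ be the flow of $\widetilde V=H_c+L\nabla b$, whose linearization at $0$ is $\widetilde H$. By Gronwall's inequality, $|\widetilde\phi_{-1}X-\phi_{-1}X|\le CD_1(X)^{1/2}$. So every $X_0\in\cA_{2J}$ starts a chain
\begin{align}
X_0,\dots,X_{2J}\in\cA_0,\qquad X_{j+1}=\widetilde\phi_{-1}X_j+\cO(\mu).
\end{align}
Write $\R^{2n}=S_u\oplus S_c\oplus\widetilde S_s$, where $\widetilde S_s$ is the stable subspace of $\widetilde H$. Choose norms for which $e^{-\widetilde H}|_{S_u}$ and $e^{\widetilde H}|_{\widetilde S_s}$ have norm at most $\theta<1$, and use maximum norms on direct sums.

\emph{Step 2: the midpoint lies near a center manifold.} Fix an integer $k\ge3+1/\epsilon$. By the center manifold theorem \cite{Kelley}, $\widetilde V$ has a locally invariant $C^k$ manifold $\mathcal M$ through $0$, tangent there to $S_c$. We write it as a graph over $S_c$. Let $z_j\in S_u\oplus\widetilde S_s$ be the displacement of $X_j$ from this graph. Invariance gives $z_{j+1}=e^{-\widetilde H}z_j+o(1)|z_j|+\cO(\mu)$. Estimating the $S_u$-component from $z_{j-1}$ and the other component from $z_{j+1}$, we obtain, for a fixed $\theta'\in(\theta,1)$,
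\begin{align*}
|z_j|\le\theta'\max(|z_{j-1}|,|z_{j+1}|)+C\mu,\qquad0<j<2J.
\end{align*}
Thus $|z_J|\le C(\theta')^J+C\mu$. We fix $M$ so large that this is $\cO(\mu)$.

\emph{Step 3: counting the midpoints.} We claim that all midpoints $X_J$ can be covered by $\cO(h^{-C\epsilon}\mu^{-d_c})$ balls of radius $\mu$. By Step 2 it is enough to prove, for any fixed $C_1$, that
\begin{align}\label{volume}
\operatorname{vol}_{\mathcal M}(\mathcal B)=\cO(h^{-C\epsilon}\mu^{\dim S_c-d_c}),\qquad\mathcal B=\{Y\in\mathcal M:\dist(Y,\cA_0)\le C_1\mu\}.
\end{align}
Regard $\tilde c=c|_{\mathcal M}$ as a $C^k$ function near $0\in S_c$. Its quadratic part is $\im q|_{S_c}$, and
\begin{align}\label{onB}
|\tilde c|\le C\mu|\nabla p_0|+C\mu^2\quad\textrm{on }\mathcal B.
\end{align}
If $q|_{S_c}=0$, there is nothing to prove. If $\im q|_{S_c}$ is definite, (\ref{onB}) forces $|Y|\le C\mu$. In the other cases we use $|\tilde c|\le C\mu$. By the Morse lemma with parameters, the set $\{|\tilde c|\le t\}$ has, near $0$, volume $\cO(t\log(1/t))$ if the rank of $q|_{S_c}$ is at least two, and $\cO(t^{1/2})$ if it is one. This proves (\ref{volume}) unless the rank is one and $S_c$ is symplectic.

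In that last case put $\mu'=h^{-\epsilon}\mu$. For $X\in\cA_0$, the function $s\mapsto\nabla b(\phi_{-s}X)$ has norm $\cO(\mu)$ in $L^2(0,1)$ and bounded derivatives of all orders. By interpolation, $|\nabla b|\le C\mu'$ on $\cA_0$, and hence on $\mathcal B$. For unit vectors $W$ tangent to $\mathcal M$ at a point of $\mathcal B$, we then have
\begin{align*}
d\tilde c(W)=\sigma(W,H_c)=\sigma(W,\widetilde V)+\cO(\mu').
\end{align*}
Since $\widetilde V$ is tangent to $\mathcal M$, which is symplectic near $0$, it follows that $|\nabla p_0|\le C|\nabla\tilde c|+C\mu'$ on $\mathcal B$. Therefore $|\tilde c|\le C\mu'|\nabla\tilde c|+C\mu'^2$ there.

Divide a neighborhood of $0\in S_c$ into cubes of side $h^\epsilon$. On each cube, $\tilde c$ differs from a polynomial $f$ of degree less than $k$ by $\cO(h)$ in $C^1$. At a point of $\mathcal B$ we thus have either $|\tilde c|\le C\mu'^2$, or $0<|f|\le C\mu'|\partial_lf|$ for some $l$. The first set has volume $\cO(\mu')$. On a line in the $l$-th coordinate direction, $f'/f=\sum(s-s_i)^{-1}$, so the second condition confines $s$ to within $\cO(\mu')$ of the complex roots $s_i$. Summing over the cubes gives volume $\cO(h^{-\epsilon}\mu')$. This proves (\ref{volume}).

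\emph{Step 4: counting the initial points.} Let $Y_j$ be the difference of two chains, so that $Y_{j+1}=e^{-\widetilde H}Y_j+o(1)|Y_j|+\cO(\mu)$. Choose $\delta>0$ such that $\varpi=1+2\delta$ satisfies $\varpi\theta<1$ and $\varpi^J\le Ch^{-\epsilon}$. Choose the norm on $S_c$ so that $\norm{e^{\widetilde H}|_{S_c}}\le1+\delta$, and let $A=\max_{0\le j\le J}\varpi^j|Y_j|$.

If the maximum is attained by the $S_u$-component at some $j>0$, then $A\le(\varpi\theta+o(1))A+C\varpi^J\mu$. If it is attained by another component at some $j<J$, then $A\le((1+\delta)/\varpi+o(1))A+C\varpi^J\mu$. Including the two endpoint cases, we conclude that
\begin{align*}
|Y_0|\le Ch^{-\epsilon}(|Y_0^u|+|Y_J|+\mu),
\end{align*}
where $Y_0^u$ is the $S_u$-component. By Step 3, $\cA_{2J}$ is covered by $\cO(h^{-C\epsilon}\mu^{-d})$ balls of radius $\cO(h^{-\epsilon}\mu)$.

Let $\Omega$ be the $\mu$-neighborhood of the projection of $\cA_{2J}$ to $\R^n_x$. It is bounded and has measure $\cO(h^{(n-d)/2-C\epsilon})$. Since $u$ is compactly microlocalized, the bound (\ref{offA}) improves to $\cO(h^\infty\jb X^{-\infty})$. Now (\ref{inversion}) shows that $u$ is $\cO(h^\infty)$ in $L^p(\R^n\setminus\Omega)$.
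\end{proof}

\section{Construction of Quasimodes}

Fix $q$ with $\re q\ge0$. We write $A\lessapprox B$ if $A=\cO(h^{-\epsilon})B$ for every $\epsilon>0$. A \emph{packet at $Z$} is a family $\tau_Z\cD_h\psi$, where $Z$ stays bounded and every Schwartz seminorm of $\psi$ is $\lessapprox1$. Estimates for collections of functions are understood to be uniform in the indices. Packets $\Psi,\Psi'$ at $Z,Z'$ satisfy
\begin{align}\label{almostorth}
|\jb{\Psi,\Psi'}|\lessapprox\jb{h^{-1/2}(Z-Z')}^{-N}\quad\textrm{for all }N.
\end{align}
The aim of this section is to prove the following.

\begin{proposition}\label{family}
There is $\lambda\in\C$, depending only on $q$, with the following property. Let $r,M>0$, and let $\mathcal U$ be a neighborhood of $0$ in $C^\infty(\R^{2n})$. Then there are a compact set $K\subset B_r$, a point $Z_*\in K$, nonzero if $d>0$, and, for all small $h$:
\begin{enumerate}
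\item a symbol $g\in\mathcal U\cap C_0^\infty(B_r\setminus\{0\})$ with $\re g\ge0$, bounded in $C^\infty$ as $h\to0$;
\item functions $u_j$, microlocalized in $K$, with $\norm{\Op(q+g-h\lambda)u_j}=\cO(h^M)$;
\item a finite set $\cZ$ shrinking to $Z_*$, with $\#\cZ\gtrapprox h^{-d_*/2}$, such that the differences of distinct points of $\cZ$ have length at least $h^{1/2}/C$ and make an angle $o(1)$ with a subspace $T_h$ of dimension at most $n$;
\item a map $Z\mapsto j(Z)$ of $\cZ$ onto the set of indices, and packets $\Psi_Z$ at $Z\in\cZ$, such that
\begin{align}\label{frame}
|\jb{u_{j(Z)},\Psi_Z}|\gtrapprox1,\qquad\sum_j\norm{u_j}^2\lessapprox\#\cZ.
\end{align}
\end{enumerate}
\end{proposition}

By metaplectic covariance, we may make real linear symplectic changes of coordinates in proving this. We first treat $S_u=\{0\}$ and then reduce the general case to that one.

\subsection*{Stationary Gaussians}

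\begin{proposition}\label{gaussian}
If $q$ is elliptic along $S_+$, then $\mathrm{Op}^w_1(q)$ has an eigenfunction $e^{i\Gamma x\cdot x/2}$ with $\Gamma$ symmetric and $\im\Gamma>0$.
\end{proposition}

\begin{proof}
For a quadratic form with positive definite real part, the generalized eigenspaces of the Hamilton matrix with eigenvalues in the upper half-plane span a complex Lagrangian plane on which $-i\sigma(Z,\overline Z)$ is positive definite \cite[Section 3]{Sj74}. Apply this to $q+\epsilon|X|^2$ and let $\epsilon\to0$ along a subsequence. We obtain an $F$-invariant Lagrangian plane $\Lambda$ on which $-i\sigma(Z,\overline Z)\ge0$, and the spectrum of $F|_\Lambda$ lies in the closed upper half-plane. In particular $q|_\Lambda=0$.

If $X\in\Lambda$ is real, then $\re q(X)=0$, so $(\re F)X=0$ and $HX=-2iFX\in\Lambda$. Thus $\Lambda\cap\R^{2n}$ is an $H$-invariant subspace of $S$ on which the eigenvalues of $H$ have non-negative real part. It lies in $S_+\cap q^{-1}(0)=\{0\}$. If $Z\in\Lambda$ and $\sigma(Z,\overline Z)=0$, the Cauchy--Schwarz inequality gives $\overline Z\in\Lambda^\sigma=\Lambda$, and hence $Z=0$. So $\Lambda=\{\xi=\Gamma x\}$ with $\im\Gamma>0$. The identity $q(x,\Gamma x)=0$ says that the Gaussian is an eigenfunction.
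\end{proof}

If $d=0$, Proposition \ref{family} follows with $g=0$, $\cZ=\{0\}$, and the image of this Gaussian under $\cD_h$.

Suppose next that $S_u=\{0\}$, that $S_c\ne\{0\}$ is symplectic, and that $q|_{S_c}=0$. Then $F|_{S_c}=0$, so $q$ depends only on the component in $S_c^\sigma$, where its singular space is $S_s$. Proposition \ref{gaussian} applies in those variables. Tensoring with a Gaussian in the $S_c$ variables gives a Gaussian eigenfunction $\psi$ of $\mathrm{Op}^w_1(q)$. All the functions $u_Z=\Psi_Z=\tau_Z\cD_h\psi$, $Z\in S_c$, are eigenfunctions of $\Op(q)$ with one eigenvalue $h\lambda$. We take $g=0$. For $\cZ$ we take the points of a grid of mesh $h^{1/2}$ in a $d_*$-dimensional subspace of $S_c$ that lie within $1/\log(1/h)$ of a small nonzero point $Z_*$ of that subspace.

\subsection*{Gaussian beams}

We now treat the remaining cases with $S_u=\{0\}$. Thus $\im q|_{S_c}$ is not definite, and if it vanishes then $S_0:=S_c\cap S_c^\sigma\ne\{0\}$. Put $\ell=M\log(1/h)$.

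\emph{Step 1: a trajectory that does not return.} Let $\mathcal C\supset S_c$ be the center subspace of $H$ on $\R^{2n}$. It is symplectic, and the spectral projection $\Pi$ onto $\mathcal C$ has kernel $\mathcal C^\sigma$. We shall choose a real quadratic form $g_0=g_0\circ\Pi$, a number $\eta\asymp\ell^{-2n-3}$, and a fixed point $X_*\in S_c\setminus\{0\}$ with $q(X_*)=0$. Set
\begin{align*}
q_\eta=q+i\eta g_0,\qquad c_\eta=\im q_\eta,\qquad H_\eta=H+\eta H_{g_0}.
\end{align*}
We require that $H_{g_0}S_c\subset S_c$, that the closure $K$ of $\{e^{tH}X_*:t\in\R\}$ be a compact subset of $B_r\setminus\{0\}$, and that
\begin{align}\label{noreturn}
|e^{tH_\eta}X_*-X_*|\ge\ell^{-C}|t|,\qquad\dist(e^{tH_\eta}X_*,K)=o(1),\qquad|t|\le2\ell.
\end{align}
When $S_0\ne\{0\}$ we also require $X_*\in S_0$ and $g_0|_{S_c}=0$.

Suppose first that $S_c$ contains a nonzero $H$-invariant isotropic subspace. Take a minimal one $I$, with $I\subset S_0$ if $S_0\ne\{0\}$. It is a line or a plane on which $e^{tH}$ acts isometrically for a suitable norm. Let $e_l$ be a basis of $I$, and choose $f_l\in\mathcal C$ with $\sigma(f_l,e_k)=\delta_{lk}$, taking $f_l\in S_c$ if $S_0=\{0\}$. Put
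\begin{align*}
g_0(X)=\sum_l\sigma(X,e_l)\sigma(f_l,X),\qquad H_{g_0}X=\sum_l\big(\sigma(f_l,X)e_l-\sigma(X,e_l)f_l\big).
\end{align*}
Then $H_\eta=H+\eta$ on $I$, so the flow multiplies the norm by $e^{\eta t}$. Any small $X_*\in I\setminus\{0\}$ meets all the requirements.

Otherwise, every minimal invariant subspace of $S_c$ is a symplectic plane. Splitting these off successively gives $\im q|_{S_c}=\frac12\sum\omega_l(x_l^2+\xi_l^2)$ with $\omega_l\ne0$, and we may assume $\omega_1>0>\omega_2$. Take $g_0=\frac12(x_1^2+\xi_1^2)$, and let $X_*\ne0$ be a small zero of $q$ in the sum of the first two planes. Then
\begin{align*}
|e^{tH_\eta}X_*-X_*|\asymp|e^{it(\omega_1+\eta)}-1|+|e^{it\omega_2}-1|.
\end{align*}
The rationals with denominator $\cO(\ell)$ are at least $\ell^{-2}/C$ apart. We can therefore choose $\eta\asymp\ell^{-2n-3}$ so that $(\omega_1+\eta)/\omega_2$ is at distance at least $\ell^{-2n-3}/C$ from all of them. This gives (\ref{noreturn}).

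In both cases, Duhamel's formula and the size of $\eta$ give
\begin{align}\label{poly}
\norm{e^{tH_\eta}\Pi}\le C\ell^{2n}\quad(|t|\le2\ell),\qquad\norm{e^{t(\widetilde H+\eta H_{g_0})}}\le C\ell^{2n}\quad(0\le t\le2\ell).
\end{align}
The second bound uses Proposition \ref{inject} and $S_u=\{0\}$.

\emph{Step 2: the evolution of a Gaussian.} For $|t|\le\ell$ define $n\times n$ matrices $Y,\Xi,\mathcal N$ by
\begin{align*}
\binom{Y(t)}{\Xi(t)}=e^{-2i(t+\ell)F_\eta}\binom{I_n}{iI_n},\qquad\mathcal N=\frac1{2i}(Y^*\Xi-\Xi^*Y),
\end{align*}
where $F_\eta$ is the Hamilton matrix of $q_\eta$. For $z\in\C^n$ and $Z=(Yz,\Xi z)$ we have
\begin{align*}
\frac d{dt}z^*\mathcal Nz=2(\re q)(Z,\overline Z),\qquad\dot Z=(\widetilde H+\eta H_{g_0})Z+\cO\big((\re q)(Z,\overline Z)^{1/2}\big).
\end{align*}
Since $\mathcal N(-\ell)=I_n$, these identities, (\ref{poly}), and the Cauchy--Schwarz inequality yield
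\begin{align}\label{gram}
\ell^{-C}|Z(t)|^2\le z^*\mathcal N(t)z\le|Z(t)|^2.
\end{align}
So $Y$ is invertible, and the symmetric matrix $\Gamma=\Xi Y^{-1}$ satisfies $\norm\Gamma\le\ell^C$ and $\im\Gamma\ge\ell^{-C}$. The Riccati and transport equations show that
\begin{align*}
\psi(t,x)=\mathrm{const}\cdot(\det Y(t))^{-1/2}e^{i\Gamma(t)x\cdot x/2}
\end{align*}
solves $(\partial_t+\mathrm{Op}^w_1(q_\eta))\psi=0$; see \cite{LST} for this form of Gaussian propagation. Each Schwartz seminorm of $\psi(t)/\norm{\psi(t)}$ is bounded by a power of $\ell$. Also $\norm{\psi(t)}^2$ is a constant multiple of $(\det\mathcal N(t))^{-1/2}$, and $\mathcal N(s)\le\ell^Ce^{C|s-t|}\mathcal N(t)$ by (\ref{gram}). Normalizing $\norm{\psi(0)}=1$, we get
\begin{align}\label{amplitude}
\norm{\psi(t)}^{\pm1}\le\ell^Ce^{(\Lambda-1)|t|},\qquad|t|\le\ell,
\end{align}
for a number $\Lambda\ge1$ depending only on $q$.

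For $X\in S_c$ put $X(t)=e^{tH_\eta}X\in S_c$. Since $(\re F)X(t)=0$, we have
\begin{align*}
q_\eta(X(t)+Z)=q_\eta(Z)+i\sigma(Z,\dot X(t))+\tfrac i2\sigma(X(t),\dot X(t)).
\end{align*}
The last two terms cancel against $h\partial_t\tau_{X(t)}$. Hence, for any $E\in\R$,
\begin{align}\label{beam}
\Psi_X(t)=e^{itE/h}\tau_{X(t)}\cD_h\psi(t)\quad\textrm{solves}\quad\big(h\partial_t+\Op(q_\eta-iE)\big)\Psi_X=0.
\end{align}

Let $\rho=\ell^{-N_0}$, where $N_0$ is large compared with the exponents of $\ell$ in (\ref{noreturn}), (\ref{poly}), and (\ref{gram}). A value $E=o(1)$ will be chosen in Step 5. We consider only points with
\begin{align}\label{allowed}
X\in S_c,\qquad|X-X_*|\le\rho^2,\qquad|c_\eta(X)-E|\le\rho h^{1/2}.
\end{align}
By (\ref{noreturn}) and (\ref{poly}), they satisfy
\begin{align}\label{separated}
|X(t)-X(s)|\ge\ell^{-C}|t-s|\ \ (|s|,|t|\le\ell),\qquad|X(t)-X_*|\ge\rho(2\Lambda|t|-1)\ \ (|t|\le2\ell),
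\end{align}
with $C$ independent of $N_0$.

\emph{Step 3: one equation for all the beams.} On $\R^{2n}$ define
\begin{align}
w(Z)=e^{-\Lambda\ell}+\int_0^\ell e^{-\Lambda s}\zeta(e^{sH_\eta}Z)\,ds,\qquad\zeta(Z)=\exp\big(-\jb{(\Pi Z-X_*)/\rho}\big).
\end{align}
Integration by parts gives $H_{c_\eta}w=\Lambda(w-e^{-\Lambda\ell})+e^{-\Lambda\ell}\zeta\circ e^{\ell H_\eta}-\zeta$. Using also (\ref{poly}), we obtain
\begin{align}\label{weight}
H_{c_\eta}w\le\Lambda w,\qquad h^{\Lambda M}\le w\le2,\qquad|\partial^\alpha w|\lessapprox w\ \textrm{ for all }\alpha.
\end{align}
By (\ref{separated}), $w(X(t))\le Ce^{-\Lambda|t|}$ for $|t|\le\ell$. Restricting the integral to $s\le\rho$ shows that $w(X(t))\ge\rho/C$ for $|t|\le\rho$.

Let $W=\Op(w)$. Expand $w$ at $X(t)$ to so high an order that the remainder is negligible compared with $h^{\Lambda M}$. By (\ref{weight}),
\begin{align}\label{action}
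W\Psi_X(t)=w(X(t))\big(\Psi_X(t)+h^{1/2}\norm{\psi(t)}\,\Psi'\big),
\end{align}
where $\Psi'$ is a packet at $X(t)$. In view of (\ref{amplitude}), $e^{|t|}W\Psi_X(t)$ is a packet at $X(t)$. We set
\begin{align}
v_X=h^{-1/2}\int_{-\ell}^\ell\Psi_X(t)\,dt,\qquad u_X=Wv_X.
\end{align}
Both functions are microlocalized in $K$. By (\ref{beam}),
\begin{align}\label{boundary}
W\Op(q_\eta-iE)v_X=h^{1/2}\big(W\Psi_X(-\ell)-W\Psi_X(\ell)\big)=\cO_{L^2}(h^M).
\end{align}

Since $q_\eta$ is quadratic, $[\Op(q_\eta),W]=h\Op(\beta_0w)$ with $\beta_0=H_{q_\eta}w/(iw)$, and $\re\beta_0\le\Lambda$ by (\ref{weight}). The symbol $\beta_0$ and each of its derivatives are $\lessapprox\jb X$. If $a$ has this property, then by (\ref{weight}) so does each coefficient in the expansion of the Moyal product $a\#w$, after division by $w$. For any $N$ we can therefore determine $\beta=\beta_0+h\beta_1+\dots+h^N\beta_N$ recursively so that $\beta\#w-\beta_0w=\cO(h^N)$ in $S(\jb X)$. For large $N$, (\ref{boundary}) becomes
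\begin{align*}
\Op(q_\eta-iE-h\beta)u_X=\cO_{L^2}(h^M).
\end{align*}
Take $0\le\chi\in C_0^\infty(B_r\setminus\{0\})$ equal to $1$ near $K$, and put
\begin{align}
\lambda=\Lambda+1,\qquad g=\chi\big(i\eta g_0-iE+h(\lambda-\beta)\big).
\end{align}
Then $\re g\ge0$ for small $h$, $g\to0$ in $C^\infty$, and $\norm{\Op(q+g-h\lambda)u_X}=\cO(h^M)$.

\emph{Step 4: the size of a beam.} From (\ref{almostorth}) and (\ref{separated}) we get
\begin{align}\label{upperbeam}
\norm{u_X}^2\lessapprox h^{-1/2}.
\end{align}
We claim that
\begin{align}\label{lowerbeam}
|\jb{u_X,\Psi_X(s)}|\gtrapprox1,\qquad|s|\le\rho.
\end{align}
Write $t=s+h^{1/2}t'$ in the integral defining $u_X$. For any small $\epsilon>0$, the range $|t'|\ge h^{-\epsilon}$ contributes $\cO(h^\infty)$. In the remaining range we use (\ref{action}), the bound $\norm{\psi(t)-\psi(s)}\lessapprox|t-s|$, and
\begin{align*}
\tfrac12\sigma(X(s),X(t))=(t-s)c_\eta(X)+\cO(|t-s|^3).
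\end{align*}
The quadratic term is absent because $\sigma(Z,H_\eta^2Z)=0$. The function $\psi(s)$ is a multiple of the image of $\psi_0$ under a metaplectic operator whose symplectic matrix has norm at most $\ell^C$. Hence
\begin{align*}
\jb{\tau_{h^{1/2}t'\dot X(s)}\cD_h\psi(s),\cD_h\psi(s)}=\norm{\psi(s)}^2e^{-\alpha t'^2},\qquad\ell^{-C}\le\alpha\le\ell^C,
\end{align*}
with $C$ independent of $N_0$. Altogether,
\begin{align*}
\jb{u_X,\Psi_X(s)}=w(X(s))\norm{\psi(s)}^2\int_\R e^{-it'(c_\eta(X)-E)/h^{1/2}}e^{-\alpha t'^2}\,dt'+\cO(h^{1/4}).
\end{align*}
By (\ref{allowed}), the integral is at least $(\pi/\alpha)^{1/2}e^{-\rho^2/4\alpha}$. This proves (\ref{lowerbeam}).

\emph{Step 5: the choice of beams.} We choose a point $X_0\in S_c$ near $X_*$, put $E=c_\eta(X_0)=o(1)$ and $v=H_\eta X_0$, and choose a subspace $T_h\subset S_c$ containing $v$. Let $\mathcal G$ consist of the points within $\rho^3$ of $X_0$ of a grid of mesh $h^{1/2}$ in $X_0+(T_h\cap v^\perp)$, where $v^\perp$ is the Euclidean orthogonal complement. There are three cases.
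\begin{enumerate}
\item If $q|_{S_c}=0$, then $c_\eta|_{S_c}=0$. Take $X_0=X_*$ and $\dim T_h=d_*$, and let the $X_j$ be the points of $\mathcal G$.
\item Suppose $q|_{S_c}\ne0$ and $d_*$ is an integer, so $1\le d_*\le\dim S_c-1$. Choose $X_0$ within $\rho^2/2$ of $X_*$ so that the gradient of $c_\eta|_{S_c}$ at $X_0$ has length at least $\rho^2/C$. Within distance $\cO(\rho^3)$ of $X_0$, the level set $\{c_\eta=E\}\cap S_c$ is a graph of slope $\cO(\rho)$ over its tangent hyperplane, which contains $v$. Take $T_h$ of dimension $d_*$ in this hyperplane, and let the $X_j$ be the lifts of the points of $\mathcal G$ to the graph.
\item Otherwise $d_*=\dim S_c-\frac12$, so $\dim S_c\le n$. Here $c_\eta|_{S_c}=\pm l^2$ for a nonzero linear form $l$ that vanishes on $S_0$. Take $X_0=X_*$ and $T_h=S_c$, so that $l(X_0)=l(v)=0$. Let the $X_j$ be the points of $\mathcal G$ with $l^2\le\rho h^{1/2}$.
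\end{enumerate}
In each case the $X_j$ satisfy (\ref{allowed}), and their number is $\gtrapprox h^{-(d_*-1)/2}$. Let
\begin{align*}
\cZ=\{X_j(s):s\in h^{1/2}|v|^{-1}\mathbb Z,\ |s|\le\rho^3\},\qquad u_j=u_{X_j},\qquad Z_*=X_*,
\end{align*}
and attach to $Z=X_j(s)$ the index $j$ and the packet $\Psi_{X_j}(s)$. Since $|v|\ge\ell^{-C}$ is much larger than $\rho^3$,
\begin{align*}
X_j(s)-X_{j'}(s')=X_j-X_{j'}+(s-s')v+o(1)\big(|X_j-X_{j'}|+|s-s'||v|\big).
\end{align*}
This gives the third property in Proposition \ref{family}. Each beam carries $\gtrapprox h^{-1/2}$ points of $\cZ$, so (\ref{frame}) follows from (\ref{upperbeam}) and (\ref{lowerbeam}). The proposition is now proved when $S_u=\{0\}$.

\subsection*{The unstable directions}

Let $n'=\dim S_u>0$. By (\ref{orth}), $S_u$ is isotropic. Choose symplectic coordinates $(x',\xi';X'')$ in which $S_u=\{\xi'=0,\ X''=0\}$, and in which $A=H|_{S_u}$ satisfies $Ax'\cdot x'\ge\gamma|x'|^2$ with $\gamma>0$. As $F=\frac i2H$ on $S_u$, we have
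\begin{align*}
q=iAx'\cdot\xi'+q_1(\xi',X'').
\end{align*}
Let $q''=q_1(0,\cdot)$. The field $H_{\im q''}$ is the map induced by $H$ on $S_u^\sigma/S_u$, so the singular space of $q''$ is $(S\cap S_u^\sigma)/S_u$. This has no unstable part. By (\ref{orth}), its center part is isomorphic to $S_c$, with the same forms $q$ and $\sigma$. Thus $d(q'')=d_c$.

Apply the case already proved to $q''$, with $M+n$ in place of $M$ and with a radius $r''\ll r'\ll r$. We obtain $\lambda'',g'',u_j'',\cZ''$, where $g''\to0$ in $C^\infty$. If $n'=n$, we take the single function $u''=1$ and $\lambda''=g''=0$.

Let $\Theta\ge0$ be a smooth nondecreasing function of $|x'|$ that vanishes exactly for $|x'|\le r'$ and is linear for large $|x'|$. Put $\theta=\epsilon_0\Theta$ with $\epsilon_0>0$ small. Since $|\nabla\theta|\le C\theta^{1/2}$, we have $\partial^\alpha e^{-\theta/h}=\cO(h^{-|\alpha|/2}e^{-\theta/2h})$. So $e^{-\theta/h}$ is microlocalized in $\{|x'|\le r',\ \xi'=0\}$. Moreover $e^{-\theta/h}\Op(q)e^{\theta/h}=\Op(q+g_\theta)$, where
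\begin{align*}
g_\theta=q(x',\xi'-i\nabla\theta;X'')-q=Ax'\cdot\nabla\theta+\cO\big(|\nabla\theta|(|\xi'|+|X''|+|\nabla\theta|)\big).
\end{align*}
As $Ax'\cdot\nabla\theta\ge\gamma r'|\nabla\theta|$, we have $\re g_\theta\ge0$ where $|\xi'|+|X''|\le2r''$. On functions independent of $x'$, the operator $\Op(q)$ acts as $\Op(q'')+\frac h2\operatorname{tr}A$.

Choose a cutoff $\chi\ge0$, supported in $\{|x'|<2r',\ |\xi'|+|X''|<2r''\}$ and equal to $1$ near $K=\{|x'|\le r',\ \xi'=0,\ |X''|\le r''\}$. Set
\begin{align*}
g=\chi(g_\theta+g''),\qquad\lambda=\lambda''+\tfrac12\operatorname{tr}A,\qquad u_j=h^{-n'/4}e^{-\theta/h}\otimes u_j''.
\end{align*}
The symbol $g$ vanishes near $0$, and it lies in $\mathcal U$ if $\epsilon_0$ and $h$ are small. So the first two properties in Proposition \ref{family} hold.

Let $\cZ'$ consist of the points of a grid of mesh $h^{1/2}$ in $S_u$ within $1/\log(1/h)$ of a fixed point with $|x'|=r'/2$. Take $\cZ=\cZ'\times\cZ''$ and $T_h=S_u\times T_h''$, and tensor the packets of $\cZ''$ with the coherent states $\tau_{Z'}\cD_h\psi_0$, $Z'\in\cZ'$. The pairing of $h^{-n'/4}e^{-\theta/h}$ with these states tends to a nonzero constant, and its squared norm is $\cO(h^{-n'/2})$. Since $n'+\min(d_c,n-n')=d_*$, the last two properties hold as well. This completes the proof of Proposition \ref{family}.

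\section{The Conclusion of the Proof of Theorem \ref{thm2}}

We first combine the functions $u_j$ into one quasimode with large $L^1$-norm.

\begin{proposition}\label{single}
Let $\lambda,r,M,\mathcal U$ be as in Proposition \ref{family}. Along a sequence $h\to0$ there are symbols $g\in\mathcal U\cap C_0^\infty(B_r\setminus\{0\})$ with $\re(q+g)\ge0$, bounded in $C^\infty$, symbols $a$ bounded in $S(1)$, and functions $u$ microlocalized in a compact subset of $B_r$, such that
\begin{align}
\norm u=1,\qquad\norm{\Op(q+g-h\lambda+h^2a)u}=\cO(h^M),\qquad\norm u_{L^1}\gtrapprox h^{(n-d_*)/4}.
\end{align}
\end{proposition}

\begin{proof}
If $d=0$, we use the Gaussian of Proposition \ref{gaussian}. Otherwise we apply Proposition \ref{family} with $M+2n$ in place of $M$ and with a smaller $\mathcal U$. Pass to a sequence along which $T_h$ converges, and enlarge the limit to a subspace $T$ of dimension $n$.

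There are arbitrarily small real symmetric matrices $\Sigma$ such that $(x,\xi)\mapsto x+\Sigma\xi$ is injective on $T$. Indeed, this condition is the non-vanishing of a polynomial in $\Sigma$, so one example suffices. Let $T_0=\{x:(x,0)\in T\}$. The projection of $T$ to $\R^n_\xi$ has the same dimension as $T_0^\perp$. Reflecting corresponding principal vectors of these two subspaces gives a symmetric orthogonal matrix $\Sigma_0$ that maps the first onto the second. If $x+s\Sigma_0\xi=0$ for unit vectors $(x,\xi)\in T$ and $s\to\infty$, then a limit point has $\xi=0$ and $x\in T_0\cap T_0^\perp$, which is impossible. So $s\Sigma_0$ is an example for large $s$.

Write $Z_*=(x_*,\xi_*)$. Take a real $\chi\in C_0^\infty(B_r\setminus\{0\})$ equal to $1$ near $Z_*$, and let
\begin{align*}
G=\tfrac12\chi\,\Sigma(\xi-\xi_*)\cdot(\xi-\xi_*),\qquad\kappa=\exp H_G,\qquad U=e^{-i\Op(G)/h}.
\end{align*}
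By Egorov's theorem for the Weyl quantization \cite[Chapter 11]{Zworski},
\begin{align*}
U\Op(q+g)U^{-1}=\Op\big((q+g)\circ\kappa^{-1}+h^2a\big),
\end{align*}
with $a$ bounded in $S(1)$. For small $\Sigma$, the symbol $(q+g)\circ\kappa^{-1}-q$ has the properties required of the new $g$. The operator $U$ maps packets at $Z$ to packets at $\kappa(Z)$. To see this, conjugate the quantized components of $h^{-1/2}(X-\kappa(Z))$ by $U\tau_Z\cD_h$. Egorov's theorem gives operators $\mathrm{Op}^w_1(\tilde a)$ with $\tilde a$ bounded in $S(\jb X)$, and these are uniformly bounded on $\cS$.

Near $Z_*$ we have $\kappa(x,\xi)=(x+\Sigma(\xi-\xi_*),\xi)$. The $x$-components of the points $\kappa(Z)$, $Z\in\cZ$, are therefore at least $h^{1/2}/C$ apart. Hence $\sum_Z|U\Psi_Z(x)|\lessapprox h^{-n/4}$, uniformly in $x$.

Let $v=\sum_j\pm Uu_j$, with independent uniformly distributed signs. By (\ref{frame}),
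\begin{align*}
\mathbb E\norm v_{L^1}\gtrapprox h^{n/4}\sum_Z\mathbb E|\jb{v,U\Psi_Z}|\ge h^{n/4}\sum_Z|\jb{u_{j(Z)},\Psi_Z}|\gtrapprox h^{n/4}\#\cZ,
\end{align*}
while $\mathbb E\norm v\lessapprox(\#\cZ)^{1/2}$. Some choice of signs therefore satisfies
\begin{align}\label{signs}
\norm v_{L^1}\gtrapprox h^{n/4}\big(\#\cZ+(\#\cZ)^{1/2}\norm v\big).
\end{align}
Microlocalization gives $\norm v_{L^1}\le C\norm v+\cO(h^\infty)$, so $\norm v\gtrapprox h^{n/4}$. The sum defining $v$ has at most $\#\cZ=\cO(h^{-n})$ terms. Thus $u=v/\norm v$ solves the equation up to $\cO(h^M)$, and its $L^1$-bound follows from (\ref{signs}).
\end{proof}

We now build the operator of Theorem \ref{thm2}(b). Let $b_0\ge0$ be smooth, zero on $B_1$, and equal to $\jb X^2$ outside $B_2$. For $k\ge1$, let $0\le\chi_k\in C_0^\infty(B_3\setminus\{0\})$ be positive on $\{2^{-k}\le|X|\le2\}$. Starting from $p^{(0)}=q+b_0$, we define inductively
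\begin{align}
p^{(k)}=p^{(k-1)}+g_k+\epsilon_k\chi_k.
\end{align}
Each $p^{(k)}$ will have non-negative real part and agree with $q$ near $0$.

At stage $k$, choose $r_k\le2^{-k}$ so that $p^{(k-1)}=q$ on $B_{r_k}$. Apply Proposition \ref{single} with $r=r_k$, $M=k+3$, and a neighborhood $\mathcal U_k$ specified below. The resulting quasimodes are microlocalized away from the support of $p^{(k-1)}-q$. For compactly microlocalized functions, $\norm\cdot_{(k)}\le C\norm\cdot+\cO(h^\infty)$. We may therefore select one value $h=h_k<h_{k-1}/2$, where $h_0=1$, with corresponding $g_k,a_k,u_k$, such that
\begin{align}\label{stage}
\norm{\Op(p^{(k-1)}+g_k-h\lambda+h^2a_k)u_k}_{(k)}\norm{u_k}_{(k)}\le h^{k+2},\qquad\norm{u_k}_{L^1}\ge h^{(n-d_*)/4+1/k}.
\end{align}
We also require $h_k\norm{a_k}_{C^k}\le1$ and $3C_kh_k\le1$, with $C_k$ as in (\ref{wigner}).

The neighborhood $\mathcal U_k$ is chosen before $h_k$, and $\epsilon_k>0$ after it. We take them so small that $g_k$ and $\epsilon_k\chi_k$ have $C^k$-norm at most $2^{-k}$, and that
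\begin{align}\label{later}
\norm{\mathrm{Op}^w_{h_j}(\tilde g)u_j}_{(j)}\norm{u_j}_{(j)}\le2^{-k}h_j^{j+2}
\end{align}
holds for $\tilde g=g_k$ and $j<k$, and for $\tilde g=\epsilon_k\chi_k$ and $j\le k$. The norms here are taken at $h=h_j$. These are finitely many conditions on continuous seminorms of symbols supported in $B_3$, so they can be met.

The sequence $p^{(k)}$ converges in $C^\infty$ to a symbol $p_0\in S(\jb X^2)$, and $p_0-q$ vanishes to infinite order at $0$. If $0<|X|\le2$, then for large $k$ we have $\re p_0(X)\ge\re p^{(k-1)}(X)+\epsilon_k\chi_k(X)>0$. Outside $B_2$ we have $\re p_0\ge\jb X^2$.

For $h=h_k$, let $f_k=\Op(p_0-h\lambda+h^2a_k)u_k$ and define
\begin{align}
p_1(\cdot\,;h_k)=-\lambda+h_ka_k-h_k^{-1}\mathcal W(f_k,u_k).
\end{align}
For other $h$, put $p_1=-\lambda$. By (\ref{stage}) and (\ref{later}), $\norm{f_k}_{(k)}\norm{u_k}_{(k)}\le3h_k^{k+2}$. So (\ref{wigner}) gives $\norm{p_1(\cdot\,;h_k)+\lambda}_{C^k}\le2$. Each individual $p_1(\cdot\,;h_k)$ has bounded derivatives of all orders, and hence $p_1\in S(1)$. The operator $P=\Op(p_0+hp_1)$ is admissible, and
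\begin{align*}
Pu_k=f_k-\jb{u_k,u_k}f_k=0\quad\textrm{for }h=h_k.
\end{align*}

Finally, let $1\le p\le2$ and $\epsilon>0$, and let $\Omega$ be given by Proposition \ref{support} for this ground state. Then
\begin{align*}
h_k^{(n-d_*)/4+1/k}\le\norm{u_k}_{L^1}\le|\Omega|^{1-1/p}\norm{u_k}_{L^p}+\cO(h_k^\infty),
\end{align*}
so $\norm{u_k}_{L^p}\ge h_k^{\vartheta(p)+2\epsilon}$ for large $k$. Together with part (a), this gives $\norm{u_k}_{L^p}=h_k^{\vartheta(p)+o(1)}$, and Theorem \ref{thm2} is proved.

\end{document}
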